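\documentclass[a4paper,12pt,reqno]{amsart}

\usepackage[margin=2.5cm]{geometry}
\usepackage{amsthm,amsmath,amssymb,bm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremintro}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defiintro}[theoremintro]{Definition}
\newtheorem{ex}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\O}{\mathcal{O}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Mhat}{\widehat{\M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Nbf}{{\bm{N}}}
\newcommand{\nubf}{{\bm{\nu}}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\muGor}{\mu^{\QQ\mathrm{Gor}}}
\newcommand{\Zmot}[1]{Z_{\mathrm{mot},#1}}
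\newcommand{\Ztop}[1]{Z_{\mathrm{top},#1}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\diag}{diag}

\title[Motivic zeta functions on abelian quotients]{Motivic Zeta Functions on Abelian Quotient Singularities by Linear Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the formulas of Le\'on-Cardenal, Mart\'in-Morales, Veys and Viu-Sos for the motivic zeta function on an abelian quotient singularity and in terms of an embedded $\QQ$-resolution. The local formula is deduced from the definition of the motivic measure and the Smith normal form, without change of variables, ramified arcs or resolution of singularities. We also show by an example that the global formula can fail if the local charts of the $\QQ$-resolution are only analytic.
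\end{abstract}

\maketitle

\section*{Introduction}

The \emph{motivic zeta function} of Denef and Loeser~\cite{DL98} measures the arcs that have a prescribed order of contact with a divisor. It can be read off from an embedded resolution, but a resolution usually has many exceptional components that leave no trace in the poles. It is therefore useful to stop earlier, at an \emph{embedded $\QQ$-resolution}, whose ambient space may still have abelian quotient singularities. Veys~\cite{Veys97} found formulas of this kind for plane curves. Le\'on-Cardenal, Mart\'in-Morales, Veys and Viu-Sos~\cite{LMVV} obtained a closed formula in every dimension, and the purpose of this note is to give a simpler proof of it. The statements in this introduction are numbered as in their paper.

We first fix some notation. Let $\M$ be the Grothendieck ring of complex varieties with the class $\LL$ of the affine line inverted, and let $\Mhat$ be its completion for the dimension filtration $\{F^m\}$. Let $X$ be a normal $\QQ$-Gorenstein variety of pure dimension $n$, and let $D_1,D_2$ be $\QQ$-Cartier divisors on $X$, with $D_1$ effective. Choose $r\geq1$ so that $rD_1$, $rD_2$ and $rK_X$ are Cartier. The arc space $\L(X)$ carries the motivic measure $\mu$ and the $\QQ$-Gorenstein measure $\muGor$, both recalled in Section~\ref{sc:settings}.

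\begin{defiintro}
Let $W\subset X$ be a subvariety, and let $\L(X)_W^{\mathrm{reg}}$ consist of the arcs with origin in $W$ that are not contained in the singular locus. The \emph{motivic zeta function} of $(D_1,D_2)$ along $W$ is
\[
\Zmot{W}(D_1,D_2;s)=\int_{\L(X)_W^{\mathrm{reg}}}\LL^{-(\ord_tD_1\cdot s+\ord_tD_2)}\,\dd\muGor
\in\Mhat[\LL^{1/r}][[\LL^{-s/r}]],
\]
provided that the integral converges.
\end{defiintro}

The following transformation rule is a form of the Denef--Loeser change of variables formula. We need it only to pass from $X$ to a $\QQ$-resolution.

\begin{theoremintro}\label{thm:birational}
Let $\pi:Y\to X$ be a proper birational morphism of normal $\QQ$-Gorenstein varieties, with relative canonical divisor $K_\pi$. Then
\[
\Zmot{W}(D_1,D_2;s)=\Zmot{\pi^{-1}W}(\pi^*D_1,\pi^*D_2+K_\pi;s),
\]
and each side converges if the other does.
\end{theoremintro}

Now let $G\subset\GL_n(\CC)$ be a group of diagonal matrices of finite order $d$, and put $U=\CC^n/G$. Given a primitive $d$th root of unity $\zeta$, write each $\gamma\in G$ as
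\[
\gamma=\diag(\zeta^{\varepsilon_{\gamma,1}},\ldots,\zeta^{\varepsilon_{\gamma,n}}),\qquad 0\leq\varepsilon_{\gamma,i}\leq d-1,
\]
and set $\varpi_{\bm{a}}(\gamma)=\pair{\bm{a}}{\varepsilon_\gamma/d}$ for $\bm{a}\in\QQ^n$. The \emph{monomial divisor} given by $x^{\bm{a}}=x_1^{a_1}\cdots x_n^{a_n}$ is the $\QQ$-divisor $\frac1m\Div(x^{m\bm{a}})$ on $U$, where $m$ is sufficiently divisible. The group $G$ is \emph{small} if no element other than the identity fixes a hyperplane pointwise. With $\one=(1,\ldots,1)$, the central result reads as follows.

\begin{theoremintro}\label{thm:local}
Suppose that $G$ is small. Let $D_1$ and $D_2$ be given on $U$ by $x^{\Nbf}$ and $x^{\nubf-\one}$, where $\Nbf\in\QQ_{\geq0}^n$ and $\nubf\in\QQ_{>0}^n$. Then
\[
\Zmot{0}(D_1,D_2;s)=S_G(\Nbf,\nubf;s)\,\LL^{-n}\prod_{i=1}^n\frac{(\LL-1)\LL^{-(N_is+\nu_i)}}{1-\LL^{-(N_is+\nu_i)}},
\]
where $S_G(\Nbf,\nubf;s)=\sum_{\gamma\in G}\LL^{\varpi_\Nbf(\gamma)s+\varpi_\nubf(\gamma)}$.
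\end{theoremintro}

In~\cite{LMVV} this is stated for $N_i,\nu_i-1\in\frac1d\ZZ_{\geq0}$. The proof there lifts arcs to ramified arcs on $\CC^n$ and applies the change of variables formula to two families of $\CC[t]$-morphisms of $U$. It then takes the measure of $\L(\CC^n)/G$ from~\cite[Lemma~3.4]{DL02} and~\cite[Lemma~5.1]{Looijenga}. Another route regards $U$ as a toric variety, passes to a smooth toric model by a change of variables, and arrives at a sum over lattice points. It goes back to Batyrev~\cite[Theorem~4.3]{Batyrev}; see also~\cite{BM} and~\cite[Section~5.1]{PRY}. Related formulas come from stacks~\cite{Yasuda,Stapledon} and from logarithmic geometry~\cite{BN}.

We reach the same lattice sum directly from the definitions. Consider the set $A_v$ of arcs along which the coordinates have orders $v=(v_1,\ldots,v_n)$. In exponential coordinates, equality of jets in $A_v$ is a linear condition, given by a matrix $J$ over $\CC[[t]]$. The same matrix describes the K\"ahler differentials of $U$ along these arcs. The least order $e$ of its maximal minors therefore contributes $\LL^{-e}$ to $\mu(A_v)$ and $\LL^{e}$ to the density of $\muGor$. These factors cancel, and a geometric series remains.

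Several ingredients are known. The decomposition into the sets $A_v$ is due to Lejeune-Jalabert and Reguera~\cite{LR} for surfaces and to Ishii~\cite{Ishii} in general. The value of $\muGor(A_v)$ can be found in Satriano and Usatine~\cite[Theorem~6.1]{SU}. The work closest in method is that of Cobo Pablos and Gonz\'alez P\'erez~\cite[Sections~7, 10 and~11]{CG}. Extending~\cite{LR}, they describe the jets of $A_v$, the ordinary motivic volume and the K\"ahler forms through logarithmic Jacobian ideals and their Newton polyhedra, also without a resolution. Our $e$ is the order of their top ideal. The simplification offered here is to read the measure and the density from one matrix, so that $e$ need not be computed. The proof uses none of the results just listed.

We turn to the global formula. Let $\pi:Y\to X$ be an embedded $\QQ$-resolution of $D_1+D_2$. Thus $\pi$ is proper and birational, and $Y$ is a finite disjoint union of subvarieties $Y_k$ with the following property. For every $q\in Y_k$, the analytic germ $(Y,q)$ is isomorphic to $(\CC^n/G_k,0)$, in such a way that $\pi^*D_1$ and $\pi^*D_2+K_\pi$ are given by $x^{\Nbf_k}$ and $x^{\nubf_k-\one}$. The diagonal group $G_k$ is taken to be small, as can always be arranged. By an \emph{algebraic chart} we mean an \'etale morphism from a Zariski open subset of $Y$ to some $\CC^n/G$, with $G$ small and diagonal, under which these two divisors are pullbacks of monomial divisors.

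\begin{theoremintro}\label{thm:global}
Suppose that $X$ is log terminal and $D_2$ is effective or, more generally, that all $\nu_{i,k}$ are positive. Suppose that algebraic charts cover $\pi^{-1}(W)$, except possibly for finitely many points. Then
\begin{equation}\label{eq:global}
\Zmot{W}(D_1,D_2;s)=\LL^{-n}\sum_k[Y_k\cap\pi^{-1}(W)]\,S_{G_k}(\Nbf_k,\nubf_k;s)\prod_{i=1}^n\frac{(\LL-1)\LL^{-(N_{i,k}s+\nu_{i,k})}}{1-\LL^{-(N_{i,k}s+\nu_{i,k})}}.
\end{equation}
This series is rational. It lies in the subring generated by the image of $\M$, by $\LL^{1/r}$ and $\LL^{-s/r}$, and by the fractions $\frac{\LL-1}{1-\LL^{-(as+b)}}$ with $a\in\frac1r\ZZ_{\geq0}$ and $b\in\frac1r\ZZ_{>0}$.
\end{theoremintro}

The condition on charts is not spelled out in~\cite[Theorem~4]{LMVV}, where $Y$ is required to be locally isomorphic to $\CC^n/G_k$. It holds whenever those local isomorphisms are given by regular functions, and in particular when they are Zariski local. It is automatic for surfaces and for ordinary log resolutions. If the local isomorphisms are only analytic, as~\cite[Section~1.4]{LMVV} permits, then \eqref{eq:global} is false in general, so the condition cannot be omitted; see Example~\ref{ex:monodromy}. The rationality statement and the formula for the topological zeta function do hold in that generality, and we prove them too.

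Section~\ref{sc:settings} lists the foundational facts that we quote, and Section~\ref{sc:change} recalls how Theorem~\ref{thm:birational} follows from them. Theorems~\ref{thm:local} and~\ref{thm:global} are proved in Section~\ref{sc:abelian}. Section~\ref{sc:analytic}, which is not needed for these proofs, discusses analytic charts.

\section{Notation and preliminaries}\label{sc:settings}

\subsection{Arcs and the motivic measure}\mbox{}

Put $R=\CC[[t]]$ and $K=\CC((t))$. We write arcs with complex coefficients; our descriptions of sets of arcs are equally valid over any field containing $\CC$. Let $\tau_m:\L(X)\to\L_m(X)$ be the truncation to $m$-jets. A subscript $W$ restricts to arcs or jets with origin in $W$.

The motivic measure of a semi-algebraic set $A\subset\L(X)$ is
\begin{equation}\label{eq:measure}
\mu(A)=\lim_{m\to\infty}[\tau_m(A)]\,\LL^{-(m+1)n}\in\Mhat.
\end{equation}
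It is countably additive and vanishes on the arcs of a closed subvariety of smaller dimension. Moreover, $\mu(A)\in F^m$ implies $\mu(B)\in F^m$ for every semi-algebraic $B\subset A$. For these facts see~\cite[Definition-Proposition~3.2 and Theorem~7.1]{DL99}. Consequently, an integral can be evaluated on any countable semi-algebraic partition on whose pieces the integrand is constant, and it converges exactly when the resulting series does. Convergence of power series in $\LL^{-s/r}$ is coefficientwise. The level sets of all order functions below are semi-algebraic. Replacing $r$ by a multiple only enlarges the coefficient ring, so we may do this when checking an identity.

We also use that the image of an injective morphism of complex varieties has the same class in $\M$ as its source, since such a morphism is piecewise an isomorphism onto its image.

\subsection{The \texorpdfstring{$\QQ$}{Q}-Gorenstein density}\label{sc:density}\mbox{}

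Let $\varphi$ be an arc not contained in the singular locus of $X$, and let $\Omega^n_X=\bigwedge^n\Omega^1_X$. The image of the $R$-module $\varphi^*\Omega_X^n$ in the $K$-line $\varphi^*\Omega_X^n\otimes_RK$ is a lattice $L_X$. If $\eta_X$ generates $\omega_X^{[r]}=\O_X(rK_X)$ at the origin of $\varphi$, define $\kappa_X(\varphi)\in\frac1r\ZZ$ by
\begin{equation}\label{eq:kappa}
R\,\eta_X=t^{r\kappa_X(\varphi)}L_X^{\otimes r}.
\end{equation}
The function $\kappa_X$ is independent of $r$ and is written $\frac1r\ord_t\omega_X^{[r]}$ in~\cite{LMVV}. By definition,
\[
\dd\muGor=\LL^{-\kappa_X}\dd\mu,\qquad \ord_tD_i=\tfrac1r\ord_t(rD_i).
\]

Equivalently, $-r\kappa_X$ is the order of the ideal $\mathcal{I}$ for which $(\Omega_X^n)^{\otimes r}\to\omega_X^{[r]}$ has image $\mathcal{I}\omega_X^{[r]}$. Hence $\kappa_X$ is preserved by \'etale morphisms and by analytic isomorphisms of germs. The jets and arcs with origin $q$ depend only on $\widehat{\O}_{X,q}$. Therefore $\Zmot{q}(D_1,D_2;s)$ depends only on the analytic germ of $(X,D_1,D_2)$ at $q$.

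\section{Zeta functions under proper birational morphisms}\label{sc:change}

The argument of this section is the standard one, also given in~\cite[Section~2]{LMVV}. It is included for completeness and plays no part in the proof of Theorem~\ref{thm:local}.

Let $h:Y\to X$ be a morphism of varieties of pure dimension $n$. Consider an arc $\psi$ on $Y$ at whose generic point $Y$ is smooth and $h$ is \'etale. The lattices $L_Y$ of $\psi$ and $L_X$ of $h\circ\psi$ then lie in the same $K$-line, and $j=\ord_t\Jac_h(\psi)$ is defined by $L_X=t^jL_Y$. We quote the following case of the change of variables formula.

\begin{theorem}[{\cite[Theorem~1.16]{DL02}}]\label{thm:DL}
Let $B$ be a semi-algebraic set of such arcs, on which $h$ is injective and $\ord_t\Jac_h$ has the constant value $j$. Then $h(B)$ is semi-algebraic and $\mu(h(B))=\LL^{-j}\mu(B)$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:birational}]
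Choose a nowhere dense closed set $C\subset X$ that contains the singular locus and the supports of $D_1,D_2$, and outside which $\pi$ is an isomorphism. Discard the arcs contained in $C$ or in $\pi^{-1}C$, which have measure zero. By the valuative criterion of properness, $\pi$ is a bijection between the remaining arcs of $\L(Y)_{\pi^{-1}W}$ and of $\L(X)_W$.

Take $r$ so that $rK_Y$ is Cartier too. Locally $\pi^*\eta_X=f\eta_Y$, where $f$ is an equation of $rK_\pi$. Comparing both sides with $L_Y^{\otimes r}$ by means of~\eqref{eq:kappa} gives
\begin{equation}\label{eq:chain}
\kappa_X\circ\pi+\ord_t\Jac_\pi=\ord_tK_\pi+\kappa_Y.
\end{equation}
Let $B$ be a common level set of these four functions and of $\ord_t\pi^*D_1$ and $\ord_t\pi^*D_2$. By Theorem~\ref{thm:DL} and~\eqref{eq:chain}, we have $\mu(\pi(B))\LL^{-\kappa_X}=\mu(B)\LL^{-\ord_tK_\pi-\kappa_Y}$. So the series defining the two zeta functions agree term by term.
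\end{proof}

\section{Zeta functions on abelian quotients}\label{sc:abelian}

The map $\gamma\mapsto-\varepsilon_\gamma/d$ is an injective homomorphism $G\to\QQ^n/\ZZ^n$. Let $\Lambda\subset\QQ^n$ be the preimage of its image. Since $0\leq\varepsilon_{\gamma,i}/d<1$, the vectors of this lattice with positive coordinates form the set
\begin{equation}\label{eq:cosets}
\Lambda^+=\bigsqcup_{\gamma\in G}\left(\ZZ_{\geq1}^n-\varepsilon_\gamma/d\right).
\end{equation}
The dual lattice $M\subset\ZZ^n$ consists of the exponents of the $G$-invariant Laurent monomials, and it contains $d\ZZ^n$. Choose nonzero generators $u_1,\ldots,u_\ell$ of the monoid $M\cap\ZZ_{\geq0}^n$. They generate $M$ as a group, and the monomials $x^{u_j}$ embed $U$ in $\CC^\ell$. The complement of $\{x_1\cdots x_n=0\}$ in $U$ is the torus $T=\Hom(M,\CC^*)\cong(\CC^*)^n$.

\begin{proof}[Proof of Theorem~\ref{thm:local}]
The arcs contained in $U\setminus T$ have measure zero. Any other arc $\varphi$ is determined by the homomorphism $u\mapsto x^u(\varphi)$ from $M$ to $K^*=t^\ZZ\times\CC^*\times\exp(tR)$. Thus
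\begin{equation}\label{eq:arc}
x^u(\varphi)=t^{\pair{u}{v}}\,c(u)\exp\pair{u}{y}\qquad(u\in M)
\end{equation}
for unique $v\in\Lambda$, $c\in T$ and $y\in tR^n$. Conversely, a triple $(v,c,y)$ defines an arc with origin $0$ exactly when all $\pair{u_j}{v}$ are positive, that is, when $v\in\Lambda^+$.

Fix $v\in\Lambda^+$ and let $A_v$ be the set of arcs~\eqref{eq:arc}. Let $J$ be the $\ell\times n$ matrix over $R$ whose $j$th row is $t^{\pair{u_j}{v}}u_j$. It has rank $n$. Let $e$ be the least order of its $n\times n$ minors.

\medskip
\noindent{\sc Assertion.} \emph{We have $\mu(A_v)=\LL^{-n}(\LL-1)^n\LL^{-e}$, and $\kappa_U=\pair{\one}{v}-e$ on $A_v$.}

\begin{proof}[Proof of the assertion]
Take $m$ larger than $e$ and all $\pair{u_j}{v}$. Consider two arcs of $A_v$, with parameters $(c,y)$ and $(c',y')$. Their coordinates $x^{u_j}$ agree modulo $t^{m+1}$ exactly when $c(u_j)=c'(u_j)$ and $\pair{u_j}{y-y'}\equiv0$ modulo $t^{m+1-\pair{u_j}{v}}$. So they have the same $m$-jet if and only if
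\[
c=c'\qquad\text{and}\qquad Jy\equiv Jy'\pmod{t^{m+1}}.
\]
The Smith normal form of $J$ has diagonal entries $t^{e_1},\ldots,t^{e_n}$ with $\sum e_i=e$. Hence the image of $J(tR^n)$ modulo $t^{m+1}$ is a vector space of dimension $\sum(m-e_i)=nm-e$. Choose a linear subspace $H\subset tR^n$ that maps isomorphically onto it. Then~\eqref{eq:arc} defines an injective morphism $T\times H\to\L_m(U)$ with image $\tau_m(A_v)$. Thus $[\tau_m(A_v)]=(\LL-1)^n\LL^{nm-e}$, and~\eqref{eq:measure} gives the first equality.

The forms $\dd x_i/x_i$ are a basis of $\Omega^1_T$; let $\theta$ be their exterior product. The module $\Omega^1_U$ is generated by the forms
\[
\dd x^{u_j}=x^{u_j}\sum_{i=1}^nu_{j,i}\frac{\dd x_i}{x_i}.
\]
Along $\varphi\in A_v$, the coefficient vector of this form is a unit of $R$ times the $j$th row of $J$. Taking exterior products yields $L_U=t^eR\,\theta$. Since $G$ is small, $\CC^n\to U$ is \'etale in codimension one, so $\omega_U^{[d]}$ is generated by the invariant form
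\[
(\dd x_1\wedge\cdots\wedge\dd x_n)^{\otimes d}=(x_1\cdots x_n)^d\,\theta^{\otimes d}.
\]
The function $(x_1\cdots x_n)^d$ has order $d\pair{\one}{v}$ along $\varphi$, and~\eqref{eq:kappa} gives the second equality.
\end{proof}

The number $e$ cancels, leaving
\begin{equation}\label{eq:orbit}
\muGor(A_v)=\LL^{-n}(\LL-1)^n\,\LL^{-\pair{\one}{v}}.
\end{equation}
On $A_v$ we have $\ord_tD_1=\pair{\Nbf}{v}$ and $\ord_tD_2=\pair{\nubf-\one}{v}$. Summing over~\eqref{eq:cosets},
\begin{align*}
\Zmot{0}(D_1,D_2;s)&=\LL^{-n}(\LL-1)^n\sum_{v\in\Lambda^+}\LL^{-\pair{\Nbf s+\nubf}{v}}\\
&=\LL^{-n}(\LL-1)^n\sum_{\gamma\in G}\LL^{\pair{\Nbf s+\nubf}{\varepsilon_\gamma/d}}\ \prod_{i=1}^n\sum_{k\geq1}\LL^{-k(N_is+\nu_i)}.
\end{align*}
These series converge because every $\nu_i$ is positive, and the last line is the required formula.
\end{proof}

\begin{remark}
Smallness served only to identify a generator of $\omega_U^{[d]}$. For an arbitrary finite diagonal group the proof is unchanged, provided that the density is defined by the form $(\dd x_1\wedge\cdots\wedge\dd x_n)^{\otimes d}$. This is the variant in~\cite[Remark~3.1]{LMVV}.
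\end{remark}

\begin{remark}
If one is willing to change variables, a single substitution replaces the assertion. Theorem~\ref{thm:DL} is proved in~\cite{DL02} for morphisms over $\CC[t]$, with differentials relative to $\CC[t]$. Define $h:T\otimes\CC[t]\to U\otimes\CC[t]$ by $h^*x^u=t^{\pair{u}{v}}x^u$; this is a variant, with the torus as source, of the maps in~\cite[Section~2]{DL02}. By~\eqref{eq:arc} it sends $\L(T)$ bijectively onto $A_v$. Since $h^*\theta=\theta$, the comparison that gave~\eqref{eq:chain} now gives $\kappa_U\circ h+\ord_t\Jac_h=\pair{\one}{v}$. Hence $\muGor(A_v)=\LL^{-\pair{\one}{v}}\mu(\L(T))$, which is~\eqref{eq:orbit}.
\end{remark}

\begin{ex}
Let $G$ be the group of scalar matrices of order $3$ in $\GL_2(\CC)$. We can take $(3,0)$, $(2,1)$, $(1,2)$, $(0,3)$ as the $u_j$. If $v_1\leq v_2$, the first two rows of $J$ give a minor of least order, so $e=5v_1+v_2$. By symmetry $\kappa_U=-4\min\{v_1,v_2\}$ for all $v$, in agreement with~\cite[Example~2.2]{LMVV}. Thus $e$ and $\kappa_U$ are only piecewise linear in $v$, whereas their sum is linear.
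\end{ex}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
Put $D_1'=\pi^*D_1$ and $D_2'=\pi^*D_2+K_\pi$. If $X$ is log terminal and $D_2$ is effective, the coefficients of $D_2'$ exceed $-1$, so the $\nu_{i,k}$ are indeed positive. For a subvariety $S\subset Y$ write $Z_S=\Zmot{S}(D_1',D_2';s)$. This is additive in $S$. By Section~\ref{sc:density}, the value $Z_q$ at a point $q\in Y_k$ is given by Theorem~\ref{thm:local} for the data $(G_k,\Nbf_k,\nubf_k)$. In view of Theorem~\ref{thm:birational}, it suffices to cut each $Y_k\cap\pi^{-1}(W)$ into finitely many subvarieties $S$ such that $Z_S$ converges and
\begin{equation}\label{eq:product}
Z_S=[S]\,Z_q\qquad(q\in S).
\end{equation}

This is trivial when $S$ is a point. A toric variety has finitely many orbits, so we may assume that $S$ lies in the domain of an algebraic chart $\phi:V\to U$ and is mapped into one $T$-orbit. The stabilizer of an orbit in a normal toric variety is a subtorus, and a complementary subtorus acts simply transitively on that orbit. Hence, for fixed $q\in S$, there is a morphism $g:S\to T$ with $g(p)\cdot\phi(p)=\phi(q)$ for all $p\in S$. Jets lift uniquely along \'etale morphisms, so translation by $g$ gives isomorphisms
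\[
\L_m(Y)_S\cong S\times_U\L_m(U)\cong S\times\L_m(U)_{\phi(q)}\cong S\times\L_m(Y)_q,
\]
compatible with truncation. The induced bijection on arcs preserves $\kappa_Y$, $\ord_tD_1'$ and $\ord_tD_2'$, because $\phi$ is \'etale and $T$ acts by automorphisms that preserve monomial divisors. Each common level set of these functions over $S$ is therefore the product of $S$ with the corresponding level set over $q$. Now~\eqref{eq:measure} gives~\eqref{eq:product}, and~\eqref{eq:global} follows.

It remains to check the denominators of the exponents. The divisors $rD_1'$ and $r(D_2'-K_Y)=r\pi^*(D_2-K_X)$ are Cartier. On $\CC^n/G_k$, with $\Div\theta$ as canonical divisor, they are given by $x^{r\Nbf_k}$ and $x^{r\nubf_k}$. Each of these monomials is thus, up to a constant, the lowest-order term of an invariant function, and is itself invariant. So $r\Nbf_k$ and $r\nubf_k$ are integer vectors that pair integrally with the lattice $\Lambda$ of $G_k$. Finally, the term of~\eqref{eq:global} indexed by $k$ and $\gamma\in G_k$ is an element of $\M$ times
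\[
\LL^{-\pair{\Nbf_ks+\nubf_k}{v}}\prod_{i=1}^n\frac{\LL-1}{1-\LL^{-(N_{i,k}s+\nu_{i,k})}},\qquad v=\one-\frac{\varepsilon_\gamma}{|G_k|}\in\Lambda^+,
\]
and so it belongs to the stated subring.
\end{proof}

\section{\texorpdfstring{$\QQ$}{Q}-resolutions with analytic charts}\label{sc:analytic}

\subsection{A family of \texorpdfstring{$A_2$}{A2} singularities}\mbox{}

Analytic charts do not detect monodromy along a stratum, but the motivic zeta function does.

\begin{ex}\label{ex:monodromy}
Consider
\[
X=\{x^2-zy^2=w^3\}\subset\CC^3_{x,y,w}\times\CC^*_z,\qquad W=\{x=y=w=0\}\cong\CC^*.
\]
The variety $X$ is smooth outside $W$. Near a point of $W$ its equation is $(x-\sqrt z\,y)(x+\sqrt z\,y)=w^3$, so analytically it is $\CC^3/G$, with $G$ generated by $\diag(\zeta,\zeta^2,1)$ and $d=3$. In particular $X$ is Gorenstein and log terminal. Take $D_1=D_2=0$ and let $\pi$ be the identity, with strata $W$ and $X\setminus W$. Here $S_G=1+2\LL$, so the right-hand side of~\eqref{eq:global} is
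\[
\LL^{-3}(\LL-1)(1+2\LL).
\]

Now blow up $W$. Analytically this is the minimal resolution of $A_2$ times a disc, so it is a crepant resolution. The preimage of $W$ is $E=\{x^2=zy^2\}\subset\PP^2\times\CC^*$. The part of $E$ where $y=0$ is a copy of $\CC^*$. In the chart $y=1$ we have $z=x^2$, with $x\in\CC^*$ and $w\in\CC$ free. By Theorem~\ref{thm:birational},
\[
\Zmot{W}(0,0;s)=\LL^{-3}[E]=\LL^{-3}(\LL-1)(1+\LL).
\]
The two expressions differ by $\LL^{-2}(\LL-1)$, which is a unit of $\Mhat$. Refining the stratification changes neither of them. The discrepancy arises because a loop in $W$ exchanges the two exceptional curves.
\end{ex}

\subsection{Existence of algebraic charts}\mbox{}

Algebraic charts exist as soon as the relevant coordinate hyperplanes are algebraic. This is the analogue of requiring normal crossings to be simple, and the argument is the usual one for toroidal embeddings without self-intersection~\cite{KKMS}.

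\begin{prop}
Let $q\in Y_k$, and let $I$ be the set of indices $i$ such that $G_k$ acts nontrivially on $x_i$ or $(N_{i,k},\nu_{i,k})\neq(0,1)$. Suppose that, for each $i\in I$, the germ $\{x_i=0\}$ is the germ at $q$ of an algebraic prime divisor $H_i\subset Y$. Then $q$ lies in an algebraic chart.
\end{prop}

\begin{proof}
The lattice $M$ of $G_k$ is the direct sum of $M_I=M\cap\ZZ^I$ and the span of the standard basis vectors $b_i$ with $i\notin I$. For $u\in M_I$, the divisor $\sum u_iH_i$ is analytically principal at $q$. By faithful flatness it has a rational local equation $f_u$. Choose such equations on a basis of $M_I$. For $i\notin I$, choose $f_{b_i}\in\O_{Y,q}$ congruent to $x_i$ modulo the square of the maximal ideal. Extend $u\mapsto f_u$ multiplicatively to $M$.

For $u\in M_I$ the quotient $f_u/x^u$ is an analytic unit. Hence the $f_u$ with $0\neq u\in M\cap\ZZ^n_{\geq0}$ are regular at $q$ and generate the maximal ideal. They define a morphism $\phi$ from a Zariski neighborhood of $q$ to $\CC^n/G_k$, which is surjective on completed local rings at $q$. These two noetherian rings are isomorphic, so the surjection is bijective and $\phi$ is \'etale near $q$. The divisors given by $x^{\Nbf_k}$ and $x^{\nubf_k-\one}$ pull back to $\sum N_{i,k}H_i$ and $\sum(\nu_{i,k}-1)H_i$, which equal $D_1'$ and $D_2'$ near $q$.
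\end{proof}

\subsection{Rationality and the topological zeta function}\mbox{}

As in~\cite{DL98,LMVV}, the topological zeta function is the Euler characteristic specialization of the motivic one. This specialization sends $[V]$ to $\chi(V)$, the elements $\LL^{1/r}$ and $\LL^{-s/r}$ to $1$, and $\frac{\LL-1}{1-\LL^{-(as+b)}}$ to $\frac1{as+b}$. The next statement contains~\cite[Corollaries~3.4 and~3.5]{LMVV}.

\begin{prop}
Let $X$ be log terminal, let $D_1,D_2$ be effective, and let $\pi$ be any embedded $\QQ$-resolution, with no condition on algebraic charts. Then $\Zmot{W}(D_1,D_2;s)$ lies in the subring described in Theorem~\ref{thm:global}, and
\[
\Ztop{W}(D_1,D_2;s)=\sum_k\chi\bigl(Y_k\cap\pi^{-1}(W)\bigr)\,|G_k|\prod_{i=1}^n\frac1{N_{i,k}s+\nu_{i,k}}.
\]
\end{prop}

\begin{proof}
By Hironaka's theorem there is a resolution $h:Y'\to Y$ such that $h^*D_1'$ and $h^*D_2'+K_h=(\pi h)^*D_2+K_{\pi h}$ are supported on a simple normal crossing divisor. The coefficients of the latter divisor exceed $-1$, and local coordinates provide algebraic charts. So Theorem~\ref{thm:global} applies to $\pi h$, which proves the first claim.

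It applies also to $h$ and the pair $(D_1',D_2')$. After specialization, it yields a constructible function $f:Y'\to\QQ(s)$ such that $\Ztop{S}(D_1',D_2';s)=\int_{h^{-1}S}f\,\dd\chi$ for every subvariety $S\subset Y$. Integration with respect to the Euler characteristic can be performed fiber by fiber, so
\[
\Ztop{S}(D_1',D_2';s)=\int_{q\in S}\Ztop{q}(D_1',D_2';s)\,\dd\chi.
\]
By Theorem~\ref{thm:local}, the integrand equals $|G_k|\prod_i(N_{i,k}s+\nu_{i,k})^{-1}$ on $Y_k$. Take $S=\pi^{-1}(W)$ and apply Theorem~\ref{thm:birational}.
\end{proof}

\end{document}
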